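\documentclass[12pt]{iopart}
\expandafter\let\csname equation*\endcsname\relax
\expandafter\let\csname endequation*\endcsname\relax
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}
\newcommand{\ud}{\mathrm{d}}

\begin{document}

\title{Sharp Limits on Debris Shielding in Warp Drive Spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{indented}
\item[]
\end{indented}

\begin{abstract}
Recent simulations suggest that a sub-luminal warp drive with a frame-dragging
deflector is safe from slow debris. Can a drive stop \emph{every} slow particle?
We prove that no drive of the Nat\'ario class can, unless it hides the ship behind a
horizon. To exclude all debris of speed at most $w$, a horizon-free bubble of speed $u$
needs a lapse reaching $(1+uw)/\sqrt{1-w^2}$, whatever its shift, spatial metric and time
dependence. A one-parameter modification of the Alcubierre Drive attains this bound.
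For slow debris we add a deflector which makes the gain in particle speed arbitrarily
small outside an arbitrarily small cross section. That cross section cannot be removed:
every stationary shield without an ergoregion ejects some arbitrarily slow particles
at nearly $2u/(1+u^2)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A ship carried by an Alcubierre Drive~\cite{alcubierre} still has to cross the dust
between the stars. McMonigal, Lewis and O'Byrne~\cite{mcmonigal} determined which particles
moving along the axis of the bubble reach the ship, and with what energy. Hart et
al.~\cite{hart} argued qualitatively that layers of expanded space could soften
collisions, and Tippett~\cite{tippett} used spacetime curvature to steer light around an object.

The closest work to ours is that of Sanches, Morris and Brandt~\cite{smb}. They added a
transverse flow, the ``deflector shield,'' to a bubble moving at half the speed of light,
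and simulated debris moving at up to $1\%$ of light speed. In their ``optimal''
configuration, none of the simulated particles approached the ship, and the fastest reached
slightly more than $2\%$ of light speed. They concluded that the ship can cross such a
debris field safely.

A simulation samples finitely many trajectories, while one impact may be enough to lose the
ship. Is there a drive that stops all of them? If so, how gently can it treat the
particles it turns away?

Our benchmark will therefore be strict. A drive \emph{protects} its ship up to speed $w$ if
no particle with initial speed at most $w$ hits the ship, for any direction, impact
parameter or arrival time. We will show that protection is limited by a single number
$\Lambda$, the fastest rate at which a clock traveling with the bubble can age.

The main contributions of this paper are the following.
\begin{enumerate}
\item[(1)] A ship that can receive signals from outside is protected only if
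$\Lambda\geq(1+uw)/\sqrt{1-w^2}$. Every drive with unit lapse has $\Lambda\leq1$ and
fails, including the optimal configuration of Ref.~\cite{smb} (Sec.~\ref{sec:nogo}).
\item[(2)] The bound is attained. For the parameters of Ref.~\cite{smb}, raising the
lapse inside the bubble by $0.51\%$ gives complete protection (Sec.~\ref{sec:lapse}).
\item[(3)] With flat spatial slices and slow debris, complete protection can be combined with an
arbitrarily small gain in debris speed, outside an arbitrarily small cross section
(Sec.~\ref{sec:deflector}).
\item[(4)] No stationary drive without an ergoregion can remove this exceptional
set (Sec.~\ref{sec:rebound}).
\end{enumerate}

Several of our tools come from Lagrangian dynamics. The number $\Lambda$ is a spacetime
version of Ma\~n\'e's critical value (see Ref.~\cite{contreras}). For (1) we obtain an orbit with
prescribed asymptotic velocity as a limit of extremal curves, as Maderna and
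Venturelli~\cite{maderna} did for the $N$-body problem. For (4) we adapt the mountain pass
argument that Contreras~\cite{contreras}, following Struwe, used on compact manifolds. In
potential scattering without trapped orbits, a conclusion like (4) follows from the degree
computed by Knauf and Krapf~\cite{knauf}. Here we must allow both trapping and frame dragging.

As in Ref.~\cite{smb}, the metric is prescribed, debris consists of test particles, and
$c=G=1$. All numbers below are evaluations of our formulas. We use no simulations.

\section{Generic Warp Drives and Their Geodesic Equations}\label{sec:setup}

Let the bubble move along the $x$ axis with speed $0<u<1$. We use the co-moving coordinates
$\xi=(X,y,z)$, where $X=x-ut$, and write $r=|\xi|$. By a \emph{drive} we mean a $C^3$ metric on
$\mathbb{R}^4$ of the form
\begin{equation}
 \ud s^2=-N^2\ud t^2+\gamma_{ij}(\ud\xi^i-W^i\ud t)(\ud\xi^j-W^j\ud t),
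 \label{eq:metric}
\end{equation}
with $N>0$ and $\gamma_{ij}$ positive definite, such that
\begin{equation}
 N=1,\qquad \gamma_{ij}=\delta_{ij},\qquad W=-u\,e_x
 \label{eq:exterior}
\end{equation}
outside some ball $B=\{r\leq D\}$. Outside the \emph{tube} $\mathbb{R}\times B$ this is
Minkowski spacetime. Inside it, the lapse $N$, the flow $W$ and the spatial metric are
arbitrary and may depend on time. The Nat\'ario class~\cite{natario,santiago} is the case
$N=1$, $\gamma_{ij}=\delta_{ij}$, with flow vector $v=W+u\,e_x$.

The coordinate speed of light is bounded on every bounded interval of $t$. The slices of
constant $t$ are therefore Cauchy surfaces, and every drive is globally hyperbolic.

Time-like geodesics, parametrized by $t$, solve Hamilton's equations for
\begin{equation}
 H=NE+W^ip_i,\qquad E=\sqrt{1+\gamma^{ij}p_ip_j},
 \label{eq:H}
\end{equation}
where $p_i$ is the momentum per unit mass and $H=-p_t$. On bounded time intervals
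$|\ud p/\ud t|\leq C(1+|p|)$. Solutions thus exist for all $t$ and depend continuously on
their initial data.

A \emph{debris particle} with initial velocity $V$ is a geodesic which, at early times, lies outside the tube and has
velocity $V$ in the coordinates $(t,x,y,z)$. Its initial value of $H$ is
\begin{equation}
 h(V)=\frac{1-uV^x}{\sqrt{1-|V|^2}},\qquad\text{and we set}\qquad
 h_w=\max_{|V|\leq w}h(V)=\frac{1+uw}{\sqrt{1-w^2}}.
 \label{eq:h}
\end{equation}

A drive is \emph{stationary} if the coefficients in Eq.~\eqref{eq:metric} do not depend on
$t$. Then $H$ is conserved, a law familiar in special cases from
Refs.~\cite{mcmonigal,natario}. A stationary drive has \emph{no ergoregion} if
\begin{equation}
 U^2\equiv N^2-\gamma_{ij}W^iW^j>0
\end{equation}
everywhere. A clock held at fixed $\xi$ runs at the rate $\ud\tau/\ud t=U$.

We call an event in the tube \emph{exposed} if some future-directed time-like curve from outside
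reaches it. A ship with no exposed events lies behind a horizon. It is trivially safe, but it
cannot see out. In a stationary drive with no ergoregion every event is exposed, because any
spatial path is time-like when traversed slowly enough.

Finally, we define the \emph{ageing rate} $\Lambda$. It is the infimum of the numbers
$\lambda$ for which there is a constant $C$ such that
\begin{equation}
 \tau\leq\lambda\,\Delta t+C
 \label{eq:Lambda}
\end{equation}
for every future-directed causal curve that begins and ends in the tube. Here $\tau$ is the
proper time along the curve and $\Delta t$ its coordinate duration. Since
$\ud\tau\leq N\,\ud t$, we have
\begin{equation}
 \Lambda\leq\sup N.
 \label{eq:LambdaN}
\end{equation}
In a stationary drive we also have $\Lambda\geq U(\xi)$ at every $\xi\in B$ where $U^2>0$.

\section{The Limits of Frame Dragging as a Shield}\label{sec:nogo}

A deflector changes which impact parameters lead to the ship. Above a definite energy,
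however, it cannot eliminate all of them.

\begin{result}\label{res:hit}
In any drive, let $q$ be an exposed event and let $h(V)>\Lambda$. Then some debris particle
with initial velocity exactly $V$ passes through $q$. In particular, an exposed ship is
protected up to speed $w$ only if
\begin{equation}
 \sup N\;\geq\;\Lambda\;\geq\;\frac{1+uw}{\sqrt{1-w^2}}.
 \label{eq:threshold}
\end{equation}
\end{result}

\subsection{Analysis for Debris Above the Threshold}

We will join $q$ to ever more distant events by geodesics of maximal proper time. The condition
$h(V)>\Lambda$ will prevent these geodesics from lingering near the bubble. We use the
Avez--Seifert theorem: in a globally hyperbolic spacetime, two events joined by a time-like
curve are joined by a time-like geodesic that maximizes proper time among causal curves
(Ref.~\cite{hawking}, Sec.~6.7).

Put $q$ at $t=0$, and write $h=h(V)$ and $\Gamma=(1-|V|^2)^{-1/2}$. Fix $\lambda<h$ and $C$ for
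which Eq.~\eqref{eq:Lambda} holds. A clock at rest on $\partial B$ shows that
$\Lambda\geq\sqrt{1-u^2}=h(ue_x)$. Hence $V\neq ue_x$, and the unit vector $n$ along $V-ue_x$
is defined. The time coordinate of the rest frame of the debris is
\begin{equation}
 \Phi=ht-\Gamma\,V\cdot\xi .
\end{equation}
Along a straight time-like segment outside the tube we have $\tau\leq\Delta\Phi$, with equality if its
velocity is $V$.

The exterior of $B$ is connected, and slow motion along any path in it is time-like.
Since $q$ is exposed, there is therefore an event $o$ at $\xi=-2Dn$ from which a time-like curve
leads to $q$. The line with velocity $V$ through $o$ stays outside the tube in the past of
$o$. Choose events $o_j$ on this line with $t(o_j)\to-\infty$, and let $\zeta_j$ be a
maximizing geodesic from $o_j$ to $q$. Comparison with the route through $o$ gives
\begin{equation}
 \tau(\zeta_j)\geq\Phi(o)-\Phi(o_j).
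 \label{eq:lower}
\end{equation}

Let $e_j$ be the first event of $\zeta_j$ in the tube, and let $t_j\leq0$ be its time. Before $e_j$
the geodesic is straight. After $e_j$ it obeys Eq.~\eqref{eq:Lambda}. Thus
\begin{equation}
 \tau(\zeta_j)\leq\Phi(e_j)-\Phi(o_j)+\lambda|t_j|+C,
 \qquad \Phi(e_j)\leq-h|t_j|+\Gamma D.
 \label{eq:upper}
\end{equation}
Combining Eqs.~\eqref{eq:lower} and \eqref{eq:upper}, we find
\begin{equation}
 (h-\lambda)\,|t_j|\leq\Gamma D+C-\Phi(o).
\end{equation}

The events $e_j$ therefore stay in a compact set, while $o_j$ recedes along a line of
velocity $V$. It follows that the velocities of the segments $o_je_j$ converge to $V$.
Fix a time $t_*$ earlier than all the $t_j$. Along a subsequence, the positions and momenta of
$\zeta_j$ at $t_*$ converge. By continuous dependence, the geodesic with the limiting data passes
through $q$. For $t\leq t_*$ it is a limit of the exterior segments, so it is a straight line of
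velocity $V$. This proves Result~\ref{res:hit}.

\subsection{Consequences for the Nat\'ario Class}

If $N=1$, then $\Lambda\leq1$. The only initial velocities that such a drive can exclude from an exposed ship are those with
$h(V)\leq1$, that is,
\begin{equation}
 (1+u^2)(V^x)^2+(V^y)^2+(V^z)^2\leq2uV^x .
\end{equation}
This ellipsoid meets the axis in $0\leq V^x\leq2u/(1+u^2)$, the range identified for axial
motion in Ref.~\cite{mcmonigal}. It contains no nonzero velocity with $V^x\leq0$, however
small. Slippage, asymmetric or pulsed deflectors, and curved spatial slices do not change this.
Moreover, if the ship occupies an open region, continuous dependence shows that the colliding
particles fill an open set of initial data. They cannot be dismissed as a set of measure zero.

We can also bound the impact speed. In a stationary drive, a ship at fixed $\xi$ has
4-velocity $U^{-1}\partial_t$, so a particle strikes it with Lorentz factor
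\begin{equation}
 \Gamma_{\rm impact}=h(V)/U\geq h(V)/\Lambda .
 \label{eq:impact}
\end{equation}
For $u=1/2$ and $w=0.01$ we have $h_w\approx1.00505$. With unit lapse, some impacts therefore have speed at least
$(1-h_w^{-2})^{1/2}\approx0.1001$. The unmodified Alcubierre Drive, with $U=1$ at the ship,
already attains this value. No stationary deflector with unit lapse improves its worst case.

These conclusions apply to the optimal configuration of Ref.~\cite{smb}. That configuration has
$|W|^2\leq0.5^2+0.45^2<1$, so its ship is exposed. It may make collisions rare, as the
simulations indicate, but it does not prevent them.

\section{The Lapse Shield}\label{sec:lapse}

Equation~\eqref{eq:threshold} tells us which part of the metric must change. Let
$0\leq\theta(r)\leq1$ be a $C^3$ form function, equal to $1$ in the \emph{cabin} $r\leq R$ and to $0$
for $r\geq b\equiv R+\sigma$. For a constant $N_0\geq1$, define
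\begin{equation}
 N=1+(N_0-1)\,\theta,\qquad W=-u\,(1-\theta)\,e_x,\qquad\gamma_{ij}=\delta_{ij}.
 \label{eq:shield}
\end{equation}
The choice $N_0=1$ gives the Alcubierre Drive. Metrics of this type are not new: a lapse was
introduced to study energy requirements and clock rates in Ref.~\cite{loup} and in Sec.~4.5 of
Ref.~\cite{bobrick}. Our point is that they are optimal shields.

\begin{result}\label{res:shield}
The drive of Eq.~\eqref{eq:shield} has no ergoregion and has $\Lambda=N_0$. A debris particle
with initial velocity $V$ can reach the cabin if and only if $h(V)>N_0$. The choice $N_0=h_w$
protects the ship up to any given speed $w<1$, with equality in Eq.~\eqref{eq:threshold}.
\end{result}

For $u=1/2$ and $w=0.01$ it suffices to take $N_0=1.0051$. The cabin is flat and the ship
remains in free fall. Faster debris that does enter attains the lower bound of
Eq.~\eqref{eq:impact}.

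\subsection{Analysis for the Lapse Shield}

There is no ergoregion because $|W|\leq u<1\leq N$. In the cabin $U=N_0=\sup N$, so
$\Lambda=N_0$. Result~\ref{res:hit} then settles the case $h(V)>N_0$.

Conversely, suppose that a particle reaches $r\leq R$. Conservation of $H$ gives
\begin{equation}
 h(V)=N_0\sqrt{1+|p|^2}\geq N_0 .
\end{equation}
Equality requires $p=0$. Since $W=0$ and $\nabla N=0$ throughout $r\leq R$, such a state is an
equilibrium of Hamilton's equations. By uniqueness, no orbit arriving from outside can reach
it. Hence $h(V)>N_0$, which proves Result~\ref{res:shield}.

The excluded particles never sample the region $r<R$, so we may alter the metric there
without losing protection. For example, we may restore unit lapse near the ship, or give it the
negative slippage proposed in Ref.~\cite{smb} as a precaution against rogue planets.

On flat slices the Eulerian energy density is $\mathcal{E}=(K^2-K_{ij}K^{ij})/16\pi$, where
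$K_{ij}=-\partial_{(i}W_{j)}/N$. For Eq.~\eqref{eq:shield} this gives
\begin{equation}
 \mathcal{E}=-\frac{u^2}{32\pi N^2}\,\frac{y^2+z^2}{r^2}\,\theta'(r)^2 .
\end{equation}
The shield thus needs no more negative Eulerian energy than the Alcubierre Drive. It does need
different stresses, and it still violates the weak energy condition.

\section{A Gentle Deflector}\label{sec:deflector}

The lapse shield protects the ship, but it reflects debris at high speed. Following the idea
of Ref.~\cite{smb}, we use a transverse flow to move particles aside first. We place this flow in a
slab ahead of the bubble, where we can control every trajectory.

Let $\rho=\sqrt{y^2+z^2}$. We take Eq.~\eqref{eq:shield} with $N_0=h_w$ and replace its flow by
\begin{equation}
 W=-u\,(1-\theta)\,e_x+a(X)\,F(\rho)\,e_\rho .
 \label{eq:deflector}
\end{equation}
The smooth function $0\leq a\leq1$ vanishes outside the slab $b\leq X\leq b+\ell$, and equals
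$1$ for $b+\sigma\leq X\leq b+\ell-\sigma$. The smooth function $0\leq F\leq k$ vanishes near
$\rho=0$ and for $\rho\geq\rho_2$, and satisfies
\begin{equation}
 F=k\quad\text{for }\delta\leq\rho\leq\rho_1,\qquad F'\geq-\kappa\quad\text{everywhere}.
\end{equation}
Such a function exists whenever $0<\delta<\rho_1$ and $\rho_2>\rho_1+k/\kappa$. It rises
steeply and falls slowly, because transverse momentum is amplified only where the flow converges.

\begin{result}\label{res:gentle}
Suppose that
\begin{equation}
 u^2+w^2<1,\qquad\sqrt{1-u^2}+uw+w^2<1.
 \label{eq:slow}
\end{equation}
For every $\epsilon>0$, the parameters in Eq.~\eqref{eq:deflector} can be chosen so that the
drive has no ergoregion and the following holds for every initial velocity with $|V|\leq w$.
No particle reaches the cabin. Apart from those entering the slab through a set of area at
most $\epsilon$, all particles miss the bubble and leave with speed at most $(1+\epsilon)|V|$.
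\end{result}

\subsection{Choice of Parameters}

Choose $k>w$ such that $u^2+k^2<1$ and $\sqrt{1-u^2}+uw+kw<1$. For $\mu>1$, define
\begin{equation}
 P=\frac{\mu w}{\sqrt{1-w^2}},\qquad w_1=\frac{P}{\sqrt{1+P^2}},\qquad
 G_\pm=\frac{1\pm uw}{\sqrt{1-w^2}}\pm kP .
\end{equation}
The inequalities
\begin{equation}
 w_1<k,\qquad G_->\sqrt{(1-u^2)(1+P^2)}
 \label{eq:margin}
\end{equation}
hold at $\mu=1$, and hence for $\mu$ close to $1$. Next define
\begin{equation}
 \nu(G,\Pi)=\frac{(1-u^2)\beta}{1-u\beta},\qquad
 \beta=\sqrt{1-\frac{(1-u^2)(1+\Pi^2)}{G^2}} .
 \label{eq:nu}
\end{equation}
This function increases with $G$ and decreases with $\Pi\geq0$. Choose numbers
$0<\nu_-\leq\nu(G_-,P)$ and $\nu_+\geq\nu(G_+,0)$. Then choose, in this order,
\begin{equation}
 \rho_1>b+\frac{w_1(\sigma+2b)}{\nu_-},\qquad
 \ell\geq2\sigma+\frac{\nu_+\rho_1}{k-w_1},\qquad
 0<\kappa\leq\frac{\nu_-\ln\mu}{\ell}.
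 \label{eq:params}
\end{equation}
The core radius $\delta$ remains free.

In the slab $|W|^2\leq u^2+k^2<1$, so there is no ergoregion. The proof that the cabin is
protected used only the conservation of $H$ and the metric in the cabin, so it still applies.
Furthermore, $H\geq(N-|W|)E$ bounds the energy of each particle. This rules out the unlimited
acceleration found for strong deflectors in Ref.~\cite{smb}.

\subsection{Analysis for Particle Speeds}

Outside the bubble, Eq.~\eqref{eq:H} reads
\begin{equation}
 H=E-up_x+aF\,p_\rho,\qquad E=\sqrt{1+p_x^2+|p_\perp|^2},
 \label{eq:Hslab}
\end{equation}
where $p_\perp=(p_y,p_z)$ has orthonormal polar components $p_\rho$ and $p_\varphi$.
Equation~\eqref{eq:slow} implies $w<u$, so all debris arrives from the front. Let a particle
enter the slab at $t=0$ with momentum $p_0$. While it is in the slab, Hamilton's equations give
\begin{equation}
 \frac{\ud}{\ud t}|p_\perp|^2=-2a\left(F'p_\rho^2+\frac{F}{\rho}\,p_\varphi^2\right)
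 \leq2\kappa|p_\perp|^2 .
\end{equation}
For $0\leq t\leq\ell/\nu_-$, our choice of $\kappa$ therefore ensures
\begin{equation}
 |p_\perp|\leq\mu|p_{\perp0}|\leq P,\qquad |p_\perp|/E\leq w_1 .
 \label{eq:pperp}
\end{equation}

For the longitudinal motion, put $G=E-up_x$ and $Q=uE-p_x$. These satisfy
\begin{equation}
 G^2-Q^2=(1-u^2)(1+|p_\perp|^2),\qquad G-uQ=(1-u^2)E .
 \label{eq:GQ}
\end{equation}
Since $|V|\leq w<u$, the value $h(V)$ lies between $(1-uw)/\sqrt{1-w^2}$ and $h_w$. Thus
$G=h(V)-aFp_\rho$ lies between $G_-$ and $G_+$. By Eqs.~\eqref{eq:margin} and \eqref{eq:GQ},
$Q$ cannot vanish, and it keeps its initial positive sign. Equation~\eqref{eq:GQ} now yields
\begin{equation}
 -\frac{\ud X}{\ud t}=\frac{Q}{E}=\nu(G,|p_\perp|)\in[\nu_-,\nu_+].
 \label{eq:closing}
\end{equation}
Every particle therefore leaves through the rear face by $t=\ell/\nu_-$, and
Eqs.~\eqref{eq:pperp} and \eqref{eq:closing} hold during the entire crossing.

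Let $\Delta$ denote the change since entry. Conservation of $H$ gives
$u\,\Delta p_x=\Delta E+aFp_\rho$. We multiply by $p_x+p_{x0}$ and use
$\Delta E=\Delta|p|^2/(E+E_0)$ to obtain
\begin{equation}
 \left(u-\frac{p_x+p_{x0}}{E+E_0}\right)\Delta|p|^2
 =aF\,p_\rho\,(p_x+p_{x0})+u\,\Delta|p_\perp|^2 .
\end{equation}
The bracket equals $(Q+Q_0)/(E+E_0)\geq\nu_-$. If $p_0=0$, then $p$ stays zero. Otherwise write
$|p|=m|p_0|$. When $m>1$, we find
\begin{equation}
 \nu_-(m^2-1)\leq aF\mu\,(m+1)+u(\mu^2-1).
\end{equation}
We divide by $m+1>2$, and note that the speed $|p|/E$ grows by a smaller factor than $|p|$.
The speed measured by Eulerian observers is then at most $M_{\rm in}|V|$ in the slab, and at most
$M_{\rm out}|V|$ on leaving it, where
\begin{equation}
 M_{\rm out}=1+\frac{u(\mu^2-1)}{2\nu_-},\qquad M_{\rm in}=M_{\rm out}+\frac{k\mu}{\nu_-}.
 \label{eq:M}
\end{equation}

\subsection{Analysis for the Exceptional Particles}

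Call a particle \emph{exceptional} if $\rho\leq\delta$ at some time during its crossing. We first
show that all other particles miss the bubble.

By Eq.~\eqref{eq:pperp}, we have $\ud\rho/\ud t\geq aF-w_1$. The particle spends a time of at least
$(\ell-2\sigma)/\nu_+\geq\rho_1/(k-w_1)$ in the region where $a=1$. There,
$\ud\rho/\ud t\geq k-w_1$ whenever $\delta\leq\rho\leq\rho_1$. A non-exceptional particle thus
reaches $X=b+\sigma$ with $\rho\geq\rho_1$. Behind the slab its momentum is constant unless it
touches the bubble. It needs a further time of at most $(\sigma+2b)/\nu_-$ to reach $X=-b$, and
it drifts inward no faster than $w_1$. By Eq.~\eqref{eq:params}, it keeps $\rho>b$ and misses the bubble.

Now fix $V$ and consider an exceptional particle. It must have entered the slab with
$\rho\leq\delta+w_1\ell/\nu_-$. Its angular momentum $J=yp_z-zp_y$ is conserved, and evaluating $J$ at a time when
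$\rho\leq\delta$ gives $|J|\leq\mu\delta|p_{\perp0}|$. If $p_{\perp0}\neq0$, the entry point
therefore lies in a strip of half-width $\mu\delta$ parallel to $p_{\perp0}$. The exceptional entry points
have area
\begin{equation}
 \Sigma\leq4\mu\delta\left(\delta+\frac{w_1\ell}{\nu_-}\right).
 \label{eq:area}
\end{equation}
If $p_{\perp0}=0$, then $p_\perp$ stays zero and $\rho$ never decreases in the slab. In that case
$\Sigma\leq\pi\delta^2$, and Eq.~\eqref{eq:area} holds again.

Finally, take $\nu_-=\nu(G_-,P)$, which has a positive limit as $\mu\to1$. We choose $\mu$ so that
$M_{\rm out}\leq1+\epsilon$, and then $\delta$ so that $\Sigma\leq\epsilon$. This proves
Result~\ref{res:gentle}.

\subsection{An Explicit Configuration}

We return to the values $u=1/2$, $w=0.01$ and $R=\sigma=4$ of Ref.~\cite{smb}. For $k=0.2$ and
$\mu=1.1$ we have $w_1<0.011$, $\nu(G_-,P)\approx0.4854$ and $\nu(G_+,0)\approx0.5143$. We may take
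\begin{gather}
 \nu_-=0.485,\qquad\nu_+=0.515,\qquad\rho_1=8.5,\qquad\ell=32,\nonumber\\
 \kappa=1/700,\qquad\rho_2=150,\qquad\delta=10^{-4}.
\end{gather}
No particle of the debris field hits the ship. The exceptional area is below $3.2\times10^{-4}$,
which is less than two millionths of the bubble's cross section $\pi b^2$. Every other particle stays below
$1.57\%$ of light speed at all times and leaves below $1.11\%$. The sampled trajectories of
Ref.~\cite{smb} reached just over $2\%$.

This performance has a price. The deflector has radius $150$, against $12$ in Ref.~\cite{smb}, and
its flow varies sharply near the axis. Its total Eulerian energy does, however, stay bounded as
$\delta\to0$. An integration by parts (compare Ref.~\cite{santiago}) gives
\begin{equation}
 \int_{\rm slab}\mathcal{E}\,\ud^3\xi=-\frac{1}{32\pi}\int_{\rm slab}|\nabla\times W|^2\,\ud^3\xi
 =-\frac{1}{16}\int a'^2\,\ud X\int F^2\rho\,\ud\rho .
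\end{equation}
If curved slices are acceptable, one can instead obtain a small cross section by putting
the ship in a Van Den Broeck pocket~\cite{broeck} inside a very small lapse shield.

\section{Rebound Cannot Be Avoided}\label{sec:rebound}

In our design, a slow particle that arrives exactly along the axis cannot be moved aside. Could a less
symmetric shield treat every particle gently, perhaps by trapping a set of measure zero? For
stationary drives without an ergoregion, it cannot.

\begin{result}\label{res:rebound}
Consider a stationary drive with no ergoregion, and two velocities with
\[
 \sqrt{1-u^2}<h(V)=h(V')\leq\Lambda .
\]
Given any neighborhoods of $V$ and $V'$, there is a nonempty open set of debris particles that
arrive with velocity in the first and escape with velocity in the second.
\end{result}

Both $V=0$ and $V'=2u\,e_x/(1+u^2)$ have $h=1$. Results~\ref{res:hit} and \ref{res:rebound} thus leave
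two possibilities for such a drive. If $\Lambda<1$, even debris at rest hits the ship. If
$\Lambda\geq1$, some arbitrarily slow debris is thrown forward at a speed arbitrarily close to
$2u/(1+u^2)$. The reflection at $80\%$ of light speed seen for $u=1/2$ in
Refs.~\cite{mcmonigal,smb} can be made rare, but it occurs in every shield of this kind.

\subsection{Reduction to a Variational Problem}

Since $U>0$, we may write the metric as
\begin{equation}
 \ud s^2=-U^2(\ud t-A)^2+\ud l^2,
\end{equation}
where $A$ is a one-form and $\ud l^2$ is a Riemannian metric on $\mathbb{R}^3$, with norm $\|\cdot\|$.
Outside $B$, these have constant coefficients, denoted by $A_\infty$ and $\ud l^2_\infty$, and $U^2=1-u^2$.
We use the standard reduction at fixed Killing energy (see, e.g., Ref.~\cite{caponio}). For a
curve $\xi:[0,T]\to\mathbb{R}^3$ with parameter $\eta$, fixed endpoints and free duration $T$, let
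\begin{equation}
 S_h=\int_0^T\left[\tfrac12\|\dot\xi\|^2+A(\dot\xi)+\tfrac12\left(U^{-2}-h^{-2}\right)\right]\ud\eta .
 \label{eq:S}
\end{equation}
Up to a constant, the integrand is the Routhian of the geodesic Lagrangian at $p_t=-1$.
A solution of its Euler--Lagrange equations therefore lifts to a future-directed geodesic through
$\dot t=U^{-2}+A(\dot\xi)$. Variation of $T$ imposes $\|\dot\xi\|^2=U^{-2}-h^{-2}$, so the
lifted tangent has squared norm $-h^{-2}$. Critical points of $S_h$ are thus time-like geodesics
with $H=h$.

We find them with Jeanjean's form of Struwe's monotonicity method (Ref.~\cite{jeanjean},
Theorem~1.1), which states the following. Let $I_\lambda=I_0-\lambda I_1$ be $C^1$ functionals on a
Banach space, for $\lambda$ in an interval of positive numbers. Assume that $I_1\geq0$, and that
$I_0\to+\infty$ as the norm tends to infinity. Assume also that there are points $z_1,z_2$ such
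that, for every $\lambda$ in the interval,
\begin{equation}
 c_\lambda\equiv\inf_{\text{paths from }z_1\text{ to }z_2}\;\max_{\text{path}}I_\lambda
 >\max\{I_\lambda(z_1),I_\lambda(z_2)\}.
 \label{eq:pass}
\end{equation}
Then, for almost every $\lambda$, there is a bounded sequence along which
$I_\lambda\to c_\lambda$ and $\ud I_\lambda\to0$.

\subsection{Analysis for Debris Below the Threshold}

\emph{Endpoints.} A velocity $V\neq ue_x$ is determined continuously by $h(V)$ and by the
direction $n$ of $V-ue_x$. Indeed, $h(V)/\sqrt{1-u^2}$ is its Lorentz factor in the inertial frame
moving with the bubble, whose spatial coordinates are $(X/\sqrt{1-u^2},y,z)$. After small changes
in $V$ and $V'$, we may assume that their common energy $h_0$ is strictly below $\Lambda$ and that
their directions satisfy $n'\neq\pm n$.

Take the endpoints $\xi_-=-Ln$ and $\xi_+=Ln'$. For large $L$, the segment between them misses $B$.
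Let $d$ be its length in the metric $\ud l_\infty^2$, and put $\alpha=A_\infty(\xi_+-\xi_-)$.
A curve from $\xi_-$ to $\xi_+$ that avoids the interior of $B$ satisfies
\begin{equation}
 S_h\geq\alpha+m_h\times(\text{length}),\qquad m_h=\sqrt{(1-u^2)^{-1}-h^{-2}},
 \label{eq:outside}
\end{equation}
by the inequality of arithmetic and geometric means. Equality holds at constant speed $m_h$. If the
curve also touches $B$, its length is at least some fixed $d_1>d$, because $B$ is compact and misses the segment.

\emph{A curve of low action.} Choose $h_1\in(h_0,\Lambda)$ with $h_1\neq\max U$. We claim that
$S_{h_1}$ is unbounded below. If $\max U>h_1$, it suffices to wait for a long time at a point
where $U>h_1$. Suppose instead that $\max U<h_1$. Along a future-directed causal curve, the
Cauchy--Schwarz inequality gives
\begin{equation}
 \ud t-A=U^{-1}\sqrt{\ud\tau^2+\ud l^2}\geq\frac{\ud\tau}{h_1}+\sqrt{U^{-2}-h_1^{-2}}\;\ud l .
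\end{equation}
Parametrize its spatial projection so that $\|\dot\xi\|^2=U^{-2}-h_1^{-2}$. Its action is then
\begin{equation}
 \int\left(A+\sqrt{U^{-2}-h_1^{-2}}\;\ud l\right)\leq\Delta t-\tau/h_1 .
\end{equation}
Since $h_1<\Lambda$, the right side is unbounded below on curves that begin and end in the tube.
Joining their ends to $\xi_\pm$ adds a bounded amount of action, which proves the claim.

\emph{The mountain pass.} Let $z_2$ be a curve with $S_{h_1}(z_2)<\alpha$. Since $S_h$ increases
with $h$, we have $S_h(z_2)<\alpha$ for all $h\leq h_1$. By Eq.~\eqref{eq:outside}, $z_2$ enters the
interior of $B$. Let $z_1$ be the straight segment with speed $m_{h_0}$. Its action
$S_h(z_1)$ is less than $\alpha+m_hd_1$ for all $h$ in a small interval about $h_0$.

Every continuous deformation of $z_1$ into $z_2$ contains a curve whose minimum of $r$ equals
$D$. This curve has $S_h\geq\alpha+m_hd_1$. Equation~\eqref{eq:pass} therefore holds for $h$ near $h_0$, with a pass
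level of at least $\alpha+m_hd_1$.

To check the other hypotheses, rescale each curve to $[0,1]$. Use its displacement from the
straight segment, together with $\ln T$, as coordinates in $H^1_0([0,1],\mathbb{R}^3)\times\mathbb{R}$.
The functional $S_h$ is $C^1$ on this space. Write $S_h=I_0-\lambda T$, with
$\lambda=1+\sup\|A\|^2+1/(2h^2)$. Then $I_0$ is independent of $h$, and
\begin{equation}
 I_0\geq\frac{1}{4T}\int_0^1\|\xi'\|^2+T,
\end{equation}
where the prime is the derivative in the rescaled parameter. Since $\xi_-\neq\xi_+$, the integral
has a positive lower bound. A bound on $I_0$ therefore bounds $T$, $1/T$ and the $H^1$ norm, as required.

\emph{Convergence.} For almost every $h$ near $h_0$, we obtain a bounded sequence $(\xi_j,\ln T_j)$
along which $S_h$ tends to the pass level and $\ud S_h\to0$. Along a subsequence, $T_j\to T>0$, and
$\xi_j\to\xi$ uniformly and weakly in $H^1$.

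Apply $\ud S_h$ to the variation $\xi_j-\xi$. The terms containing $\xi_j-\xi$ undifferentiated tend
to zero by uniform convergence. The terms pairing $\xi_j'-\xi'$ with $A$ or with $\xi'$ tend to zero by
weak convergence. What remains is
\begin{equation}
 \frac{1}{T_j}\int_0^1\|\xi_j'-\xi'\|^2\to0,
\end{equation}
with the norm evaluated at $\xi_j$. The convergence is thus strong, and the limit is a critical point
with $S_h\geq\alpha+m_hd_1$.

\emph{The scattered particle.} The only critical point that avoids $B$ is the straight segment, whose
action is $\alpha+m_hd$. Our geodesic must therefore meet $B$. It runs straight from $\xi_-$ to its
first contact with $B$, and straight from its last contact to $\xi_+$. Since $B$ is convex, its
continuations beyond $\xi_\pm$ escape to infinity.

The initial and final directions differ from $n$ and $n'$ by $O(D/L)$. Taking $L$ large and then $h$
close to $h_0$, we place the two velocities in the given neighborhoods. By continuous dependence, all
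nearby particles behave in the same way. This proves Result~\ref{res:rebound}.

\section{Conclusion}

We have determined the least lapse with which a warp drive can protect an exposed ship from all
debris below a given speed. Frame dragging alone never suffices. Clocks somewhere in the bubble
must be able to run fast by the factor $(1+uw)/\sqrt{1-w^2}$, and a simple lapse profile shows that this
factor is enough. Since it diverges as $w\to1$, no drive with bounded lapse protects an exposed
ship from particles of every speed.

For slow debris, complete protection is compatible with an arbitrarily small gain in speed outside an
arbitrarily small cross section. In a stationary drive without an ergoregion, some violent rebounds
always remain.

We have not minimized the size of the deflector or the total power that it delivers to the debris.
Nor have we decided whether time dependence or an ergoregion can eliminate the rebounds. As in earlier
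work on these geodesics, we leave open the existence and stability of the matter that would produce the metric.

\end{document}
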